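\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\FC}{F\mathcal C}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\Large Flipping Halfspaces and Random Group Actions\\ on $\CAT$ Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Munro's theorem that a random group on at least seven generators fixes a point whenever it acts on a $\CAT$ square complex. In place of automata, we apply the pigeonhole principle to translates of a single hyperplane. The same proof works for two or more generators and in any fixed dimension.
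\end{abstract}

\section{Introduction}

This article concerns fixed points for random groups in Gromov's density model \cite{gromov}. Fix a set $S$ of $n\geq 2$ generators and a density $d\in(0,1)$. A \emph{random group at density $d$ and length $L$} is $G=\langle S\mid R\rangle$, where $R$ consists of $\lfloor(2n-1)^{dL}\rfloor$ reduced words of length $L$, drawn uniformly and independently. An event holds \emph{with overwhelming probability (w.o.p.)} if its probability tends to $1$ as $L\to\infty$. W.o.p.\ $G$ is infinite and hyperbolic when $d<\frac12$, and has order at most two when $d>\frac12$ \cite{gromov,ollivier}.

Whether $G$ can act on a finite-dimensional $\CAT$ cube complex without a global fixed point depends on the density. Such actions were constructed for $d<\frac15$ by Ollivier and Wise \cite{ollivierwise}, and the range was extended by Mackay and Przytycki \cite{balanced}, by Montee \cite{montee}, and finally to $d<\frac14$ by Ashcroft \cite{ashcroft}. Property (T) rules them out \cite{nibloreeves}. It holds w.o.p.\ for $d>\frac13$ by work of \.Zuk \cite{zuk} and Kotowski and Kotowski \cite{kotowski}, and a recent preprint of Oppenheim \cite{oppenheim} lowers this bound to $\frac14$.

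If the dimension is fixed in advance, one expects fixed points at every density. Dahmani, Guirardel and Przytycki \cite{dontsplit} proved this for trees. Munro proved it for square complexes when $n\geq7$ \cite{munro1}. He later treated every dimension, both for relators that need not be reduced and, when $n$ is large in terms of the dimension, for reduced relators \cite{munro2}. We prove the following. The case $D=2$, $n\geq 7$ is the main theorem of \cite{munro1}.

\begin{mtheorem}
Fix $n\geq2$, $d\in(0,1)$ and $D\geq1$, and let $G$ be a random group on $n$ generators at density $d$. W.o.p.\ every action of $G$ on a $\CAT$ cube complex of dimension at most $D$ has a global fixed point.
\end{mtheorem}

The proofs in \cite{munro1,munro2} build automata that track hyperplanes along a word one letter at a time, which calls for a case analysis of the hyperplanes near a carefully chosen vertex. They then pass to an auxiliary group with many generators. Our proof needs none of these steps. It rests on two observations. First, among $D+1$ translates of a hyperplane $H$ there are two that do not cross. Hence a definite proportion of the words of a suitable length carry one side of $H$ into one side of $H$. If there is no fixed point, this quickly yields a halfspace that is not invariant under the even words, but is carried into itself by a large set of words of bounded length. Second, in a random group every even word is a product of words from such a large set. So the halfspace is invariant under the even words after all.

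Several ingredients come from earlier work. The plan of meeting the relators with finitely many large languages is that of \cite{dontsplit}, and was followed in \cite{orlef,munro1,munro2}. Cutting relators into blocks, and cancelling the leftover pieces of two relators against each other, are also ideas from \cite{dontsplit}. Orlef \cite{orlef} plays random relators against a semigroup, in his case the positive cone of an order. Pigeonhole arguments on translates of a hyperplane go back to Sageev \cite{sageev}; see also \cite{karsageev,jankiewicz}. Flipping, and composing two flips to carry a halfspace into itself, are due to Caprace and Sageev \cite{capracesageev}. What we add is to count the words that flip a halfspace, and to orient hyperplanes by that count. The only results we use without proof are the three standard facts in Section~\ref{sec:cubes}.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:large} we define large block sets and state the technical theorem, which is proved in Section~\ref{sec:flip}. In Section~\ref{sec:generate} we show that large block sets generate the even words, and we deduce the Main Theorem.

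\section{Cube complexes and words}
\label{sec:prelim}

\subsection{Actions on cube complexes}
\label{sec:cubes}

Throughout, $X$ is a $\CAT$ cube complex of dimension at most $D$. Groups act by cubical automorphisms, and hyperplane inversions are allowed. Each hyperplane divides the vertex set into two \emph{halfspaces}, denoted $\h$ and $\h^*$. Two hyperplanes \emph{cross} if they are distinct and intersect. We write $\dist$ for the path metric on the $1$-skeleton. We use the following facts.

\begin{enumerate}
\item[(C1)] For vertices $x$ and $y$, the number of hyperplanes separating them is $\dist(x,y)$.
\item[(C2)] A family of pairwise crossing hyperplanes has at most $D$ members. If $H$ and $H'$ do not cross, in particular if $H=H'$, then some halfspace of $H'$ is contained in some halfspace of $H$.
\item[(C3)] A group acting on $X$ with a bounded orbit of vertices fixes a point of $X$.
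\end{enumerate}

For (C1) and (C2) see \cite[Section~4]{sageev}. Fact (C3) holds because $X$ is a complete $\CAT$ space \cite[I.7.19 and II.2.8]{bh}.

\subsection{Words}

We fix $n$, $d$ and $D$ as in the Main Theorem, and put $q=2n-1$. A \emph{letter} is an element of $S\cup S^{-1}$, so there are at least four letters. Let $F$ be the free group on $S$, and let $F^+$ be the normal subgroup of index two formed by the words of even length. For sets of words $A$ and $A'$, we write $AA'$ for the set of concatenations, and $A^k$ for the set of concatenations of $k$ words of $A$. When $F$ acts on $X$, the notation $A\h\subseteq\kk$ means that $w\h\subseteq\kk$ for every $w\in A$.

\section{Large languages and block sets}
\label{sec:large}

All that we need from probability is the following observation of Gromov \cite[Section~9.A]{gromov}.

\begin{lemma}
\label{lem:meet}
Fix $c>0$ and $\theta>1-d$. For each sufficiently large $L$, let $\mathcal L_L$ be a set of at least $cq^{\theta L}$ reduced words of length $L$. Then $R$ meets $\mathcal L_L$ w.o.p.
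\end{lemma}

\begin{proof}
There are $2nq^{L-1}\leq 2q^L$ reduced words of length $L$, so each relator lies in $\mathcal L_L$ with probability at least $p=\frac c2q^{(\theta-1)L}$. The probability that no relator does is at most $\exp(-p\lfloor q^{dL}\rfloor)$. This tends to $0$ because $\theta-1+d>0$.
\end{proof}

\begin{definition}
A \emph{block set of length $\ell$} is a set $C$ of reduced words of length $\ell\geq1$ that have a common first letter $\alpha$ and a common last letter $\omega\neq\alpha^{-1}$. It is \emph{large} if $|C|>q^{(1-d)\ell}$.
\end{definition}

For a block set $C$ of length $\ell$, the set $C^k$ consists of $|C|^k$ reduced words of length $k\ell$. We can now state the technical theorem, in which nothing is random.

\begin{theorem}
\label{thm:tech}
There is a finite family $\mathcal C$ of large block sets, depending only on $n$, $d$ and $D$, with the following property. Suppose $F$ acts without a global fixed point on a $\CAT$ cube complex of dimension at most $D$. Then $C\h\subseteq\h$ for some $C\in\mathcal C$ and some halfspace $\h$ that is not $F^+$-invariant.
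\end{theorem}

\section{Flipping in cube complexes}
\label{sec:flip}

We first construct $\mathcal C$. Put $K=2D(D+1)$, and choose an integer $B\geq3$ with
\begin{equation}
\label{eq:B}
q^{dB}>Kq^{3D+3}.
\end{equation}
Fix distinct $a,b\in S$, and let $U$ be the set of reduced words of length $B$ that begin and end with $a$. The first $B-2$ letters of such a word can be chosen in $q^{B-3}$ ways, and the next letter has only two values to avoid. Thus $|U|\geq q^{B-3}$.

Let $T$ consist of the generators other than $a$, the word $bab$, and the inverses of all these. Then $T$ generates $F$. Each word in $T$ has length at most three, and neither begins nor ends with $a^{\pm1}$.

\begin{definition}
A set of words $A$ is \emph{thick} if $A\subseteq U^m$ and $|A|\geq|U|^m/K$ for some $m\in\{1,\dots,D\}$. The finite family $\mathcal C$ consists of the thick sets, together with the sets $AtA't^{-1}$ where $A$ and $A'$ are thick and $t\in T$.
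\end{definition}

\begin{lemma}
\label{lem:large}
Every member of $\mathcal C$ is a large block set.
\end{lemma}

\begin{proof}
A thick set $A\subseteq U^m$ is a block set of length $\ell=mB$. It is large, since \eqref{eq:B} gives
\[
|A|\ \geq\ q^{\ell-3D}/K\ >\ q^{\ell-dB+3}\ \geq\ q^{(1-d)\ell+3}.
\]
Now let $A$ and $A'$ be thick, of lengths $\ell$ and $\ell'$, and let $t\in T$. The words of $AtA't^{-1}$ are reduced. They begin with $a$ and end with the last letter of $t^{-1}$, which is not $a^{-1}$. They have a common length, at most $\ell+\ell'+6$, and there are $|A||A'|>q^{(1-d)(\ell+\ell')+6}$ of them. So they form a large block set.
\end{proof}

The bound $D$ on the dimension enters through the next lemma.

\begin{lemma}
\label{lem:pigeon}
Let $F$ act on $X$, and let $H$ be a hyperplane. Then $A\h\subseteq\kk$ for some thick set $A$ and some halfspaces $\h$, $\kk$ of $H$, possibly equal.
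\end{lemma}

\begin{proof}
Given a tuple $(u_1,\dots,u_D)$ of words in $U$, consider the $D+1$ hyperplanes
\[
H,\quad u_1H,\quad u_1u_2H,\quad\dots,\quad u_1\cdots u_DH.
\]
By (C2), two of them do not cross. Translating, we find $0\leq i<j\leq D$ such that $H$ and $u_{i+1}\cdots u_jH$ do not cross. By (C2) again, $H$ has halfspaces $\h$ and $\kk$ with
\[
u_{i+1}\cdots u_j\,\h\subseteq\kk.
\]
There are $4\binom{D+1}{2}=K$ possibilities for $(i,j,\h,\kk)$, so one of them serves for at least $|U|^D/K$ tuples. Fix it, put $m=j-i$, and let $A=\{w\in U^m: w\h\subseteq\kk\}$. Each word of $U^m$ equals $u_{i+1}\cdots u_j$ for exactly $|U|^{D-m}$ tuples. Hence $|A|\geq|U|^m/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $F$ act on $X$, and let $\mathcal M$ be the set of halfspaces that are not $F^+$-invariant. This set is closed under complements, and it is $F$-invariant because $F^+$ is normal. We assume that
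\begin{equation}
\label{eq:assume}
\text{there are no $C\in\mathcal C$ and $\h\in\mathcal M$ with $C\h\subseteq\h$,}
\end{equation}
and we find a global fixed point. Call $\h\in\mathcal M$ \emph{flipped} if $A\h\subseteq\h^*$ for some thick set $A$.

\medskip
\textbf{Step 1:} \emph{For every $\h\in\mathcal M$, at least one of $\h$ and $\h^*$ is flipped.}

Apply Lemma~\ref{lem:pigeon} to the hyperplane bounding $\h$. By \eqref{eq:assume} the two halfspaces that it provides are not equal, so they are complementary.

\medskip
\textbf{Step 2:} \emph{The set of flipped halfspaces is $F$-invariant.}

Let $\h$ be flipped and let $t\in T$. It suffices to show that $\kk=t\h$ is flipped. If it is not, then $\kk^*$ is flipped by Step~1. Choose thick sets $A$ and $A'$ with $A\kk^*\subseteq\kk$ and $A'\h\subseteq\h^*$. For $w\in A$ and $w'\in A'$ we have
\[
wtw't^{-1}\kk\ =\ wtw'\h\ \subseteq\ wt\h^*\ =\ w\kk^*\ \subseteq\ \kk.
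\]
This contradicts \eqref{eq:assume} for $C=AtA't^{-1}$.

\medskip
\textbf{Step 3:} \emph{Orbits are bounded.}

Fix any vertex $x$. A flipped halfspace containing $x$ fails to contain $wx$ for some $w$ in the finite set $U\cup\dots\cup U^D$. So by (C1) the number $N$ of flipped halfspaces containing $x$ is finite. By Step~2, exactly $N$ flipped halfspaces contain $gx$, for every $g\in F$.

Now let $g\in F^+$, and let $H$ be a hyperplane separating $x$ from $gx$. The halfspaces of $H$ are not $g$-invariant, so they lie in $\mathcal M$. By Step~1 one of them is flipped, and it contains either $x$ or $gx$. There are therefore at most $2N$ such hyperplanes, that is, $\dist(x,gx)\leq2N$. Hence the orbit $Fx=F^+x\cup aF^+x$ is bounded, and $F$ fixes a point by (C3).
\end{proof}

\section{Generating with large block sets}
\label{sec:generate}

It remains to bring in the relators. No inverses of words of $C$ are allowed in the products below.

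\begin{lemma}
\label{lem:generate}
Let $C$ be a large block set. W.o.p.\ every element of $F^+$ is equal in $G$ to a product of words of $C$.
\end{lemma}

\begin{proof}
Every element of $F^+$ is a product of two-letter words, and there are finitely many of these. So it suffices to fix letters $s$ and $s'$, and to show that w.o.p.\ $ss'$ is equal in $G$ to a product of words of $C$.

Let $C$ have length $\ell$, first letter $\alpha$ and last letter $\omega$. Write $|C|=q^{\theta\ell}$, so that $\theta>1-d$. As there are at least four letters, we can choose letters
\[
z\notin\{\omega,\alpha^{-1}\}\qquad\text{and}\qquad y\notin\{s^{-1},s',z^{-1}\}.
\]
For large $L$, write $L=k\ell+r+2$ with $1\leq r\leq\ell$, and put $u=yz^r$. By the choice of $y$ and $z$, the sets
\[
C^k\,u^{-1}s^{-1}\qquad\text{and}\qquad (s')^{-1}u\,C^k
\]
consist of reduced words of length $L$. Each has $q^{\theta k\ell}\geq q^{-\theta(\ell+2)}q^{\theta L}$ elements, so w.o.p.\ $R$ meets both by Lemma~\ref{lem:meet}. Then there are $w,w'\in C^k$ with $w=su$ and $w'=u^{-1}s'$ in $G$, and hence $ss'=ww'$ in $G$.
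\end{proof}

\begin{proof}[Proof of Main Theorem]
The family $\mathcal C$ of Theorem~\ref{thm:tech} is finite and does not depend on $L$. So w.o.p.\ the conclusion of Lemma~\ref{lem:generate} holds for all $C\in\mathcal C$ at once. Assume that it does, and suppose that $G$ acts without a global fixed point on a $\CAT$ cube complex of dimension at most $D$. Then so does $F$, through the quotient map $F\to G$. Theorem~\ref{thm:tech} provides $C\in\mathcal C$ and a halfspace $\h$, not $F^+$-invariant, with $C\h\subseteq\h$.

Every $g\in F^+$ acts as a product of words of $C$, so $g\h\subseteq\h$. Applying this to $g^{-1}$ as well gives $g\h=\h$. Thus $\h$ is $F^+$-invariant, a contradiction.
\end{proof}

\end{document}
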